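\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\WIN}{\textup{\textsc{Winner}}}
\newcommand{\lo}{\underline{w}}
\newcommand{\hi}{\overline{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Complexity of Subgame Perfect Equilibria\\ in Sequential Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider items that are sold one at a time, by first-price or second-price auctions, to bidders who know each other's valuations.
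The standard prediction for this game is a pure subgame perfect equilibrium with undominated bids.
Backward induction finds one in exponential time, and to our knowledge neither an efficient algorithm nor any hardness result was known.

We show that finding the winner of the first item in such an equilibrium is PSPACE-complete, whichever equilibrium is selected.
For unit-demand bidders we give a full classification.
If each item interests at most $s$ bidders and each bidder is interested in at most $t$ items, the problem is solvable in polynomial time when $\min\{s,t\}=1$ or $s=t=2$.
In all other cases it is PSPACE-complete, even with integer values of at most $50$.
We also prove PSPACE-completeness for just two bidders, one with an additive valuation and one with an assignment (OXS) valuation.
\end{abstract}

\section{Introduction}
Picture a sale in which the lots of a published catalogue come up one after another.
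Each lot goes to the highest bidder, and the sale of a lot is final.
The bidders are regulars who know what every lot is worth to everyone else.
A bidder who needs only one lot may stay out of an early contest because she expects a bargain later.
Whether the bargain appears depends on which rivals are still looking for something by then, and they are making the same calculation.
The amount that a bidder should offer for the first lot can therefore depend on the whole catalogue.

This is the \emph{sequential auction with complete information}, defined formally in Section~\ref{sec:model}.
Gale and Stegeman~\cite{GS01} analyzed it for two bidders and identical items.
Paes Leme, Syrgkanis, and Tardos~\cite{PST12} treated arbitrary bidders and items, and proved that there is always a pure subgame perfect equilibrium (SPE) in which no round uses dominated bids.
Some restriction of this kind is needed, because otherwise a loser may bid the price up to the winner's full value.
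We use a mild version of it (Definition~\ref{def:eq}), and call an SPE that satisfies it simply an \emph{equilibrium}.
Even small markets behave unexpectedly in equilibrium.

\begin{example}\label{ex:intro}
Three items are sold in the order $1,2,3$ to bidders who each want one item.
The values are as follows, where a blank means zero.
\begin{center}
\begin{tabular}{c|ccccc}
 & $y$ & $z$ & $q$ & $q'$ & $a$\\\midrule
item 1 & 45 & & 40 & & \\
item 2 & & 42 & & 40 & \\
item 3 & 6 & 6 & & & 2
\end{tabular}
\end{center}
Suppose first that $a$ stays at home.
If $y$ lets item~1 go, then $z$ can gain nothing from item~3, so she outbids $q'$ for item~2, and $y$ gets item~3 for free.
Hence $y$ will pay at most $45-6=39$ for item~1, and the three items go to $q$, $z$, and $y$.

Now let $a$ attend.
Waiting is worth only $4$ to $y$, so she will pay up to $41$ and takes item~1.
Then $z$ can gain $4$ from item~3 and will pay at most $38$ for item~2.
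The items go to $y$, $q'$, and $z$.
The extra competitor wins nothing, but she changes the winner of every item and makes $q'$ better off.
\end{example}

Much is known about the welfare of these equilibria~\cite{BBBHV08,PST12,FLS13} and about their prices~\cite{GS01,NPV19}.
The general method for finding one, however, is backward induction on a tree of exponential size.
This paper asks whether that can be avoided.
As a strategy profile is itself exponentially long, we ask only for the first step of the outcome.

\begin{problem}[\WIN]
Given a sequential auction, output a bidder who wins the first item in some equilibrium.
\end{problem}

An auction may have many equilibria, and an algorithm for \WIN{} is free to choose the most convenient one.
Our reductions produce an auction and a bidder who wins the first item in \emph{every} equilibrium if a given quantified Boolean formula is true, and in \emph{no} equilibrium otherwise.
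We say that \WIN{} is PSPACE-complete on a class of auctions if it has such a reduction and is solvable in polynomial space.
All our results hold under both the first-price and the second-price rule, and for every tie-breaking order.

\subsection*{Unit-Demand Bidders}
A unit-demand bidder values a set of items at the value of its best member.
Such bidders form the matching markets that are the main subject of~\cite{PST12}.
Let $(s,t)$-\WIN{} be the problem for unit-demand bidders when each item has positive value for at most $s$ bidders and each bidder has positive value for at most $t$ items.

\begin{theorem}\label{thm:unit}
If $\min\{s,t\}=1$ or $s=t=2$, then $(s,t)$-\WIN{} is solvable in polynomial time.
For all other positive integers $s$ and $t$ it is PSPACE-complete, even if all values lie in $\{0,1,\dots,50\}$.
\end{theorem}

Section~\ref{sec:easy} gives the algorithm, and Section~\ref{sec:unit} proves hardness for $(3,2)$ and $(2,3)$.
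The effect in Example~\ref{ex:intro} acts as a negation, and we develop it into a universal logic gate.
The main obstacle is that anyone may bid on anything: a bidder may buy an item that is worthless to her in order to change later prices.
We make the items that carry information too expensive for such purchases, and we arrange that no outsider gains from buying the remaining items.

\subsection*{Two Bidders}
With a fixed number of unit-demand bidders, backward induction takes polynomial time, since only the best item of each bidder has to be remembered.
With two bidders, moreover, each round is an ordinary auction without externalities, whatever the valuations are.
One might thus hope that two bidders with well-behaved valuations are easy.
Section~\ref{sec:two} refutes this for \emph{assignment valuations}, also called OXS valuations, which form a subclass of gross substitutes~\cite{LLN06}.

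\begin{theorem}\label{thm:two}
\WIN{} is PSPACE-complete for two bidders, one with an additive valuation and one with an assignment valuation, even if all numbers are written in unary.
\end{theorem}

This proof uses no gates.
For most items, one bidder has such an advantage that she wins after every history.
Her payment nevertheless depends on what her rival would have gained by winning.
We show that these payments can evaluate a polynomial in the outcomes of earlier rounds, and can turn an evenly contested round into an exact maximum or minimum.

In the markets of both theorems, an efficient allocation and Walrasian prices can be found by bipartite matching.
The same is then true of a pure equilibrium of \emph{simultaneous} first-price auctions~\cite{Bik99}.
The hardness comes from selling the items in sequence.

\subsection*{Related Work}
A round of a sequential auction is an auction with externalities in the sense of Jehiel and Moldovanu~\cite{JM96} and Funk~\cite{Funk96}.
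Paes Leme et al.~\cite{PST12} used this view to prove existence and to bound the price of anarchy for unit-demand bidders.
Feldman, Lucier, and Syrgkanis~\cite{FLS13} showed that adding additive bidders destroys the bound; their construction passes a signal along a chain of unit-demand bidders.
Hassidim and Mansour~\cite{HM15} characterized the unrefined SPE outcomes and studied a seller who chooses the order adaptively.
For identical items and a fixed number of bidders the state space is polynomial, and Narayan, Prebet, and Vetta~\cite{NPV19} solved millions of such instances.

Hardness results for auction equilibria have concerned simultaneous auctions~\cite{CP14,DFK15} or incomplete information~\cite{FGHLP21}.
For sequential auctions with incomplete information there are numerical methods~\cite{PKB23,TBS23}.
We know of no earlier hardness result, even NP-hardness, for sequential auctions with complete information.

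Computing an SPE is known to be PSPACE-hard in several games without payments.
These include scheduling and congestion games~\cite{PST12b} and picking sequences~\cite{KNWX13}.
For round-robin picking, Goldberg, Hollender, and Tyrovolas~\cite{GHT26} recently proved PSPACE-hardness with one additive and one submodular agent, and NP-hardness with eleven OXS agents.
Closest to Theorem~\ref{thm:unit} is the dichotomy of Kawase, Yamaguchi, and Yokoi~\cite{KYY18} for a matching game in which workers accept or reject scheduled offers.
Section~\ref{sec:unit} uses the layout of their reduction: truth values are carried by whether agents are still unmatched, and an early agent decides whether to wait for a late opportunity that a circuit controls.
Their gates rely on ordinal preferences and on offers addressed to a single worker, so we need different ones.
The boundary also differs, as their game is tractable as soon as one side has lists of length two.

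\section{Preliminaries}

\subsection{Model}\label{sec:model}
There is a set $N$ of at least two \emph{bidders}, and \emph{items} $1,\dots,m$ are sold in this order.
Bidder $i$ has a monotone integer valuation $v_i$ on sets of items, with $v_i(\emptyset)=0$.
We write $v_{ij}=v_i(\{j\})$, and say that $i$ \emph{values} $j$ if $v_{ij}>0$.
The valuation is \emph{additive} if $v_i(S)=\sum_{j\in S}v_{ij}$, and \emph{unit-demand} if $v_i(S)=\max_{j\in S}v_{ij}$.
An \emph{assignment valuation} is given by a bipartite graph between items and \emph{slots} with nonnegative edge weights.
The value of $S$ is the maximum weight of a matching that uses only items of $S$.

In each round every bidder submits a bid $x$ or $x^+$, where $x\ge0$ is the \emph{amount} of the bid.
As in~\cite{PST12}, the bid $x^+$ beats $x$ and loses to every larger amount.
The highest bid wins, and remaining ties are broken by a fixed priority order.
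The winner pays the amount of her own bid under the \emph{first-price rule}, and the largest amount bid by another bidder under the \emph{second-price rule}.
A bidder's utility is the value of her items minus her payments.

A \emph{history} $h$ lists the winners of the first $|h|$ items, and $S_i(h)$ is the set of items won by $i$ in $h$.
We write $hk$ for $h$ followed by a win of bidder $k$.
A \emph{strategy} assigns a bid to every history of length less than $m$.
Given a strategy profile, the \emph{surplus} $u_i(h)$ is the increase in the value of $i$'s items from $h$ to the end of play, minus her payments after $h$.
If $j=|h|+1$ is the next item and $k\ne i$, then
\begin{equation}\label{eq:w}
w_{ik}=v_i(S_i(h)\cup\{j\})-v_i(S_i(h))+u_i(hi)-u_i(hk)
\end{equation}
is the price at which $i$ is indifferent between winning $j$ and losing it to $k$.
The matrix $w$ defines the \emph{round game} at $h$.
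By the one-shot deviation principle, a profile is an SPE exactly when its bids form a Nash equilibrium of every round game.
Put
\[
\lo_i=\max\bigl\{0,\min_{k\ne i}w_{ik}\bigr\},\qquad \hi_i=\max\bigl\{0,\max_{k\ne i}w_{ik}\bigr\}.
\]

\begin{definition}\label{def:eq}
A bid of $i$ is \emph{admissible} if its amount lies in $[0,\hi_i]$ under the first-price rule, or in $[\lo_i,\hi_i]$ under the second-price rule.
An \emph{equilibrium} is an SPE whose bids are admissible at every history.
\end{definition}

An inadmissible bid is weakly dominated in the round game, by $0$ under the first rule and by the nearer end of the interval under the second.
Our hardness results therefore apply to every stronger refinement, such as the round-by-round iterated elimination of dominated bids in~\cite{GS01,PST12}.

\begin{remark}
Without admissibility the problem is trivial (cf.~\cite{HM15}).
In each round, let a bidder with the largest marginal value $p$ bid $p^+$, and let everyone else bid $p$.
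All surpluses are then zero, and nobody gains by deviating.
\end{remark}

\subsection{Properties of a Single Round}
Existence of equilibria in round games is known~\cite{Funk96,PST12}.
We include a proof because we need a polynomial running time under both rules.

\begin{lemma}\label{lem:solve}
Given an integer matrix $w$, one can find in polynomial time a Nash equilibrium of the round game that consists of admissible bids with integer amounts.
\end{lemma}
\begin{proof}
For the first-price rule, let $\pi(i,k)=\min\{w_{ik},\hi_k\}$.
Choose distinct $i,k$ that maximize $(\pi(i,k),\hi_i)$ lexicographically, and put $p=\pi(i,k)$.

If $p>0$, let $i$ bid $p^+$, let $k$ bid $p$, and let the others bid $0$.
These bids are admissible, and $i$ does not gain by losing since $w_{ik}\ge p$.
Suppose that some $l$ gains by winning, so that $w_{li}>p$.
As $\hi_i\ge p$, maximality gives $\pi(l,i)=p$.
Then $\hi_i=p<\hi_l$, contrary to the choice of $(i,k)$.

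If $p\le0$, let $d$ be the bidder of highest priority.
If $w_{id}\le0$ for all $i\neq d$, let everyone bid $0$.
Otherwise let some $i$ with $w_{id}>0$ bid $0^+$ and let the others bid $0$.
Since $\hi_i>0$ and $\pi(l,i)\le0$, we have $w_{li}\le0$ for all $l\ne i$.
In both cases nobody gains by deviating.

For the second-price rule, start with the bids $\lo_i$.
The winner does not gain by deviating, because either she pays at most all of her $w_{ik}$, or all bids are $0$ and she cannot lose.
While the current winner $i$ bids less than $w_{ki}$ for some $k$, raise the bid of $k$ to $\hi_k$.
Then $k$ wins, $i$ is second, and $k$ does not gain by losing.
The highest bid only increases, so each bidder is raised at most once.
At the end no loser gains by winning.
\end{proof}

The hardness proofs use only the next three properties of a round.

\begin{lemma}\label{lem:round}
If bidder $i$ wins at price $p$ in a Nash equilibrium of a round game with admissible bids, then the following hold.
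\begin{description}
\item[(E1)] $p\ge\lo_k$ for every $k\ne i$.
\item[(E2)] $w_{ki}\le\hi_i$ for every $k\ne i$.
\item[(E3)] Either $p=0$, or $p\le\min\{w_{ik},\hi_k\}$ for some $k\ne i$.
\end{description}
\end{lemma}
\begin{proof}
Let $x\le\hi_i$ be the amount bid by $i$.
A loser $k$ can win at a price arbitrarily close to $x$, so $w_{ki}\le x$.
This gives (E2), and also (E1) under the first-price rule.
Under the second-price rule, (E1) follows from admissibility.
For (E3), let $p>0$ and let $k$ be the bidder who would win in the absence of $i$.
The amount bid by $k$ is $p$; under the first-price rule, $i$ could otherwise win for less.
Thus $p\le\hi_k$.
By bidding $0$, bidder $i$ would lose to $k$, so $p\le w_{ik}$.
\end{proof}

Call bidder $i$ \emph{flat} in a round if $\lo_i=\hi_i$, and call this number her \emph{willingness} $\omega_i$.
In other words, either all her $w_{ik}$ equal $\omega_i>0$, or none is positive and $\omega_i=0$.
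Properties (E1) and (E3) immediately give the following.

\begin{corollary}\label{cor:flat}
If all bidders are flat, then a bidder of maximum willingness wins, and she pays the largest willingness of the others.
\end{corollary}

By (E3) and backward induction, surpluses are nonnegative in equilibrium.
Since prices are nonnegative, we have
\begin{equation}\label{eq:bound}
0\le u_i(h)\le v_i\bigl(S_i(h)\cup\{|h|+1,\dots,m\}\bigr)-v_i(S_i(h)).
\end{equation}

\begin{corollary}\label{cor:pspace}
An equilibrium always exists.
If the valuations can be evaluated in polynomial time, then \WIN{} is solvable in polynomial space.
\end{corollary}
\begin{proof}
To find the bids and the vector $u(h)$, recursively compute $u(hk)$ for every $k\in N$, and apply Lemma~\ref{lem:solve} to the matrix~\eqref{eq:w}.
The recursion has depth $m$.
Each level stores $O(|N|^2)$ integers, which have polynomial length by~\eqref{eq:bound}.
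\end{proof}

\section{Algorithm for Sparse Unit-Demand Markets}\label{sec:easy}
We begin with the positive half of Theorem~\ref{thm:unit}, in a stronger form.

\begin{theorem}\label{thm:easy}
If $\min\{s,t\}=1$ or $s=t=2$, then each instance of $(s,t)$-\WIN{} has an equilibrium whose bids at any given history can be computed in polynomial time.
\end{theorem}

The algorithm is a dynamic program over connected components.
Let $H_j$ be the bipartite graph on the bidders and the items $j,\dots,m$ in which a bidder is adjacent to the items she values.
Let $K_j$ be the component of $H_j$ that contains item $j$.
A component of $H_j$ whose earliest item is $l$ equals $K_l$.
The \emph{children} of $K_j$ are those components of $K_j-j$ that contain an item; each is $K_l$ for some $l>j$.

A \emph{state} $\sigma$ of $K_j$ assigns to each bidder $i$ of $K_j$ a number $\sigma_i\in\{0\}\cup\{v_{il}: l<j\}$, the value she already holds.
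For $j=m,\dots,1$ and each state $\sigma$ of $K_j$, we compute a bid profile $b(j,\sigma)$ and a vector $U(j,\sigma)\in\mathbb Z^N$ as follows.
\begin{enumerate}
\item Put $\mu_i=\max\{v_{ij}-\sigma_i,0\}$ for the bidders of $K_j$, and $\mu_i=0$ for the others.
\item For each $k\in N$, obtain $\sigma^k$ from $\sigma$ by adding $\mu_k$ to $\sigma_k$ if $k$ is in $K_j$.
Let $U^k$ be the sum of $U(l,\sigma^k|_{K_l})$ over the children $K_l$ of $K_j$.
\item Apply Lemma~\ref{lem:solve} to the matrix $w_{ik}=\mu_i+U^i_i-U^k_i$, and let $b(j,\sigma)$ be the result.
If bidder $i$ wins at price $p$, obtain $U(j,\sigma)$ from $U^i$ by adding $\mu_i-p$ to coordinate $i$.
\end{enumerate}
A history $h$ with $|h|<l$ determines the state $\sigma(l,h)=(v_i(S_i(h)))_{i\in K_l}$ of $K_l$.

\begin{lemma}\label{lem:dp}
Playing $b(j,\sigma(j,h))$ at each history $h$ of length $j-1$ is an equilibrium.
\end{lemma}
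\begin{proof}
First, $U(j,\sigma)$ vanishes outside $K_j$.
Indeed, by induction a bidder outside $K_j$ has a zero row in Step~3, and so she pays nothing by (E3).

We next show by backward induction that, for $|h|=j-1$, the vector $u(h)$ is the sum of $U(l,\sigma(l,h))$ over the components $K_l$ of $H_j$.
Only bidders of $K_j$ value item $j$, so its sale leaves the states of the other components unchanged.
Thus $u(hk)$ is $U^k$ plus the contribution of the other components, which does not depend on $k$.
Hence the matrix in Step~3 equals~\eqref{eq:w}.
The bids at $h$ therefore form an admissible Nash equilibrium, and the formula for $u(h)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
It remains to count the states of $K_j$.
If $t=1$, no bidder of $K_j$ values an item before $j$, so there is one state.
If $s=1$, then $K_j$ has at most one bidder, and at most $m$ states.
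If $s=t=2$, then $K_j$ is a path or a cycle.
A bidder of $K_j$ who values an item before $j$ values only one such item and has degree one in $K_j$.
There are at most two such bidders, and hence at most four states.
\end{proof}

\section{Hardness for Unit-Demand Bidders}\label{sec:unit}
Every pair $(s,t)$ not covered by Theorem~\ref{thm:easy} is componentwise at least $(3,2)$ or $(2,3)$.
In view of Corollary~\ref{cor:pspace}, the following result completes the proof of Theorem~\ref{thm:unit}.

\begin{theorem}\label{thm:hard}
Both $(3,2)$-\WIN{} and $(2,3)$-\WIN{} are PSPACE-hard, even with values of at most $50$.
\end{theorem}

We reduce from the PSPACE-complete problem~\cite{SM73} of evaluating a formula
\begin{equation}\label{eq:qbf}
(Q_1\xi_1)\cdots(Q_n\xi_n)\ \varphi(\xi_1,\dots,\xi_n),
\end{equation}
where $Q_i\in\{\exists,\forall\}$ and $\varphi$ is in 3-CNF with $c\ge1$ clauses.
We write $1$ for true and $0$ for false.
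Section~\ref{sec:duel} shows how to keep outsiders away from an item.
Section~\ref{sec:red} gives the reduction, and Section~\ref{sec:gates} verifies its gates.
Throughout, we fix an arbitrary equilibrium of the auction under discussion.

\subsection{Duels}\label{sec:duel}
In our auctions each item is a \emph{duel} or a \emph{side item}, and the following conditions hold.
\begin{itemize}
\item A duel is valued by exactly two bidders, its \emph{duelists}.
Both value it between $40$ and $50$, and neither values an earlier item.
\item Every value for a side item is at most $10$.
\item The positive values of each bidder weakly decrease along the selling order.
\end{itemize}
A bidder is \emph{sated} once she has won an item that she values, and \emph{hungry} until then.
We put $[i]=1$ if $i$ is hungry at the history under consideration, and $[i]=0$ otherwise.
By the third condition and~\eqref{eq:bound}, a sated bidder has surplus zero and is flat with willingness zero.
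If a hungry bidder $i$ values the current item $j$, then~\eqref{eq:w} becomes
\begin{equation}\label{eq:hungry}
w_{ik}=v_{ij}-u_i(hk).
\end{equation}

\begin{lemma}\label{lem:duel}
After every history, a duel is won by one of its duelists.
Suppose that the duelists are $i$ and $k$, and that $k$ is flat.
If $w_{ik}>\omega_k$, then $i$ wins and pays $\omega_k$.
If $w_{ik}<\omega_k$, then $k$ wins.
\end{lemma}
\begin{proof}
A duelist is hungry and values only side items after her duel.
By~\eqref{eq:bound} and~\eqref{eq:hungry}, she has $\lo\ge30$.
At least one duelist loses, so by (E1) every duel costs at least $30$ after every history.
Thus no item ever sells for more than $20$ below its value to the winner.
As demand is unit, every surplus is at most $20$, and so a non-duelist has $\hi\le20$ at a duel.
It follows that the winner and the second bidder named in (E3) are both duelists.

Now let $k$ be flat.
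If $i$ wins at price $p$, then (E1) and (E3) give $\omega_k\le p\le\min\{w_{ik},\omega_k\}$.
If $k$ wins, then (E2) gives $w_{ik}\le\omega_k$.
\end{proof}

\subsection{The Reduction}\label{sec:red}
A \emph{gate} is a group of five consecutive items of one of the two types in Table~\ref{tab:gates}.
It has \emph{input} bidders $a,b$ and \emph{output} bidders $q,q'$.
Its other bidders are \emph{internal} and value nothing outside the gate.
We use only type~I for $(3,2)$-\WIN{} and only type~II for $(2,3)$-\WIN.

\begin{table}[ht]
\centering
\caption{The two gates. Items are sold from top to bottom, and those named $D$ are duels. An entry $*$ stands for $40$ plus the rent of that output.}\label{tab:gates}
\medskip
\begin{tabular}{cl@{\hspace{4em}}cl}\toprule
\multicolumn{2}{l}{Type I} & \multicolumn{2}{l}{Type II}\\\midrule
$D_0$ & $y:41,\quad y':40$ & $D_1$ & $z:46,\quad q:*$\\
$D_1$ & $z:42,\quad q:*$ & $D_2$ & $y:43,\quad q':*$\\
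$D_2$ & $z':42,\quad q':*$ & $B$ & $y:9,\quad b:10$\\
$A$ & $y:6,\quad z:6,\quad a:2$ & $C$ & $y:9,\quad z:8$\\
$B$ & $y':6,\quad z':6,\quad b:2$ & $A$ & $z:4,\quad a:4$\\\midrule
rents & $r(a)=0,\quad r(b)=0$ & rents & $r(a)=4,\quad r(b)=10$\\\bottomrule
\end{tabular}
\end{table}

We will see that, for both types, the hunger of the outputs after the gate is related to the hunger of the inputs before it by
\begin{equation}\label{eq:gate}
[q]=[b]\wedge\neg[a],\qquad\text{and}\qquad [q']=[a]\ \text{ whenever }[b]=1.
\end{equation}
Regard~\eqref{eq:gate} as a Boolean operation, whose second output we use only if $b$ is the constant $1$.
In that case it produces $\neg a$ and $a$.
We can thus negate a value, and we can duplicate it by negating the first output again.
Feeding $\neg a$ to the first input yields $a\wedge b$.

Put $\tau_i=1$ if $Q_i=\exists$ and $\tau_i=0$ if $Q_i=\forall$.
By the preceding paragraph, we can build in polynomial time an acyclic circuit of these gates with the following properties.
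It starts from constant-$1$ wires and from wires $e_1,\dots,e_n$ that carry $\xi_1,\dots,\xi_n$.
Each wire feeds at most one gate input.
Finally, there are distinct gate outputs $f_1,\dots,f_n$, feeding no gate, such that $f_i$ carries $0$ exactly when $\varphi(\xi)=\tau_i$.

The auction has a bidder for each wire, the internal bidders of the gates, and bidders $x_1,\dots,x_n$.
The items are sold in three phases.
\begin{enumerate}
\item Duels $X_1,\dots,X_n$, where $X_i$ has value $41$ for $x_i$ and $40+r(e_i)$ for $e_i$.
\item The gates, in a topological order.
\item Side items $F_1,\dots,F_n$, where $F_i$ has value $2$ for both $x_i$ and $f_i$.
\end{enumerate}
Here $r$ denotes the \emph{rent} of a wire.
It is given in Table~\ref{tab:gates} for a wire that feeds a gate, it is $1$ for each $f_i$, and it is $0$ for an unused wire.
A wire values at most one duel, her \emph{source}, and at most one later side item, her \emph{sink}.
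A constant wire has no source, so she is always hungry when her sink comes up.

The conditions of Section~\ref{sec:duel} and the bounds on $(s,t)$ can be read off the table.
The following claim, proved in Section~\ref{sec:gates}, summarizes the last two phases.

\begin{claim}\label{cl:circuit}
Let $h$ be any history of length $n$, and put $\xi_i=[e_i]$ for all $i$.
\begin{itemize}
\item[(i)] If $e_i$ is hungry, then $u_{e_i}(h)=r(e_i)$.
\item[(ii)] If $x_i$ is hungry, then $u_{x_i}(h)$ is $2$ if $\varphi(\xi)=\tau_i$, and $0$ otherwise.
\end{itemize}
\end{claim}

Granting this, the first phase plays the quantifiers correctly.
For a history $h$ of length $i\le n$, let $T(h)$ be the truth value of
$(Q_{i+1}\xi_{i+1})\cdots(Q_n\xi_n)\,\varphi([e_1],\dots,[e_i],\xi_{i+1},\dots,\xi_n)$.

\begin{claim}\label{cl:quant}
Let $|h|=i-1<n$.
Then $e_i$ wins $X_i$ if $T(he_i)=\tau_i$, and $x_i$ wins it otherwise.
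In both cases the winner $k$ satisfies $T(hk)=T(h)$.
\end{claim}
\begin{proof}
We use backward induction on $i$.
By Lemma~\ref{lem:duel}, neither $e_i$ nor $x_i$ wins any of $X_{i+1},\dots,X_n$.
If $e_i$ loses $X_i$ to anyone, her surplus is therefore $r(e_i)$ by Claim~\ref{cl:circuit}(i).
So she is flat with willingness $40$.
By induction, $T$ is constant along the equilibrium path from $he_i$ to the end of the first phase.
Hence Claim~\ref{cl:circuit}(ii) and~\eqref{eq:hungry} show that $w_{x_ie_i}$ is $39$ if $T(he_i)=\tau_i$, and $41$ otherwise.
Lemma~\ref{lem:duel} now gives the winner.

The histories $he_i$ and $hx_i$ set $\xi_i$ to $0$ and $1$, respectively.
Thus $T(h)=\tau_i$ if $T(he_i)=\tau_i$, and $T(h)=T(hx_i)$ otherwise.
\end{proof}

By adding a dummy variable, we may assume that $Q_1=\exists$ and that $\varphi$ does not depend on $\xi_1$.
Then $e_1$ wins the first item if and only if~\eqref{eq:qbf} is true.
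Since the equilibrium was arbitrary, Theorem~\ref{thm:hard} follows once Claim~\ref{cl:circuit} is proved.

\subsection{Correctness of the Gates}\label{sec:gates}
We first analyze one gate under two assumptions about its surroundings, and then establish the assumptions by induction.
The inputs and the internal bidders of a gate are its \emph{local} bidders.
They value nothing after the gate, so their surplus after it is zero.

\begin{lemma}\label{lem:gate}
Let $h$ end just before a gate.
Suppose that the following hold in all rounds of the gate, at $h$ and at every extension of $h$.
\begin{description}
\item[(A1)] At a side item, every non-local bidder is flat with willingness zero.
\item[(A2)] At her duel, each output is flat, and her willingness is a fixed number in $[39,41]$.
\end{description}
Then~\eqref{eq:gate} holds on the equilibrium path from $h$, and the surplus at $h$ of each hungry input equals her rent.
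Moreover, $[a]$, $[b]$, and the two numbers in \textup{(A2)} determine the winners and prices of the duels on this path, and the surpluses at $h$ of all local bidders.
\end{lemma}
\begin{proof}
We work backward through the gate, computing willingnesses by~\eqref{eq:hungry}.
At each side item all bidders will turn out to be flat, so Corollary~\ref{cor:flat} applies.
At each duel both duelists will be flat with distinct willingnesses.
By Lemma~\ref{lem:duel}, the higher one wins and pays the willingness of the other.
The last assertion of the lemma thus follows from the computation.

\medskip\noindent\emph{Type I.}
Items $A$ and $B$ are valued by disjoint sets of bidders, none of whom values a later item.
So at $B$, and then also at $A$, each hungry bidder has willingness equal to her value.

If $z$ loses $D_1$, her surplus is $0$ if $y$ is hungry, and $6-2[a]\ge4$ otherwise.
Her willingness at $D_1$ is therefore $42$ if $y$ is hungry, and at most $38$ otherwise.
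By (A2), $z$ wins $D_1$ exactly when $y$ is hungry.
Consequently $q$ stays hungry exactly when $y$ loses $D_0$, and exactly one of $y$ and $z$ is hungry at $A$.
That bidder outbids $a$, whose surplus is thus $0$.
The same statements hold for $y'$, $z'$, $q'$, and $b$.

If $y$ loses $D_0$, then $z$ wins $D_1$, and $y$ gains $6-2[a]$ from $A$.
At $D_0$ we therefore have
\[
\omega_y=35+2[a]\qquad\text{and likewise}\qquad\omega_{y'}=34+2[b].
\]
So $y$ loses exactly when $[b]=1$ and $[a]=0$.
This gives $[q]=[b]\wedge\neg[a]$ and $[q']=\neg[q]$, which imply~\eqref{eq:gate}.

\medskip\noindent\emph{Type II.}
Just before $A$, we have $u_z=4[z](1-[a])$ and $u_a=4[a](1-[z])$.
Put $\theta=[z](4+4[a])$.

At $C$, the willingness of $z$ is $\theta\le8$ and that of $y$ is $9[y]$.
Bidder $a$ can only gain if $z$ becomes sated, and buying $C$ herself does not achieve this.
So she has no positive $w_{ak}$, and her willingness is zero.
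Just before $C$, we thus have
\[
(u_y,u_z,u_a)=\begin{cases}
\bigl(0,\ 8[z],\ 4[a]\bigr)&\text{if $y$ is sated},\\
\bigl(9-\theta,\ 4[z](1-[a]),\ 4[a](1-[z])\bigr)&\text{if $y$ is hungry}.
\end{cases}
\]

At $B$, the willingness of $y$ is $\theta[y]$ and that of $b$ is $10[b]$.
Both $z$ and $a$ weakly prefer $y$ to be sated, so their willingness is zero as before.
The surpluses just before $B$ are as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $u_y$ & $u_z$ & $u_a$ & $u_b$\\\midrule
$y$ sated & $0$ & $8[z]$ & $4[a]$ & $10[b]$\\
$y$ hungry, $b$ sated & $9$ & $8[z]$ & $4[a]$ & $0$\\
$y$ and $b$ hungry & $9-\theta$ & $4[z](1-[a])$ & $4[a](1-[z])$ & $10-\theta$
\end{tabular}
\end{center}
In the second row, $y$ wins $B$ for free if $\theta>0$.
If $\theta=0$, then $z$ is sated, $B$ is again free, and the entries are correct whoever wins it.

At $D_2$, the willingness of $y$ is $43-(9-\theta[b])=34+\theta[b]\in\{34,38,42\}$.
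So $y$ wins exactly when $a$, $b$, and $z$ are all hungry.

Suppose that $z$ loses $D_1$.
We reach the first row if $[a]=[b]=1$, the second if $[b]=0$, and the third if $[b]=1$ and $[a]=0$.
Her surplus is $8$, $8$, and $4$, so her willingness at $D_1$ is $38$, $38$, and $42$, respectively.
Hence $[q]=[b]\wedge\neg[a]$ and $[q']=[a]\wedge[b]$, which imply~\eqref{eq:gate}.

If $a$ is hungry, the path reaches one of the first two rows, so $u_a=4$.
If $b$ is hungry, it reaches either the first row, or the third row with $z$ sated and $\theta=0$.
So $u_b=10$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:circuit}]
A \emph{boundary} is a history that ends just before a gate or just before $F_1$.
A wire is \emph{open} at a boundary if she has an unsold sink and no unsold source.
The \emph{configuration} of a boundary records which of the open wires and which of $x_1,\dots,x_n$ are hungry.
We prove the following for all boundaries $h$, by backward induction.
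\begin{itemize}
\item[(a)] The vector $u(h)$ depends only on $|h|$ and the configuration.
\item[(b)] A hungry open wire has surplus equal to her rent if she feeds a gate, and surplus $2-2[x_i]$ if she is $f_i$.
\item[(c)] If $x_i$ is hungry, her surplus is $2-2\beta_i$.
Here $\beta_i$ is the value carried by $f_i$ when the remaining gates are evaluated by~\eqref{eq:gate}, starting from the hunger of the open wires.
\end{itemize}
For $|h|=n$, statements (b) and (c) give the claim, since an unused $e_i$ has surplus and rent zero.

The items $F_1,\dots,F_n$ are valued by disjoint pairs of bidders.
Applying Corollary~\ref{cor:flat} backward through them, we find that just before $F_1$ we have $u_{x_i}=2[x_i](1-[f_i])$ and $u_{f_i}=2[f_i](1-[x_i])$.
All other surpluses are zero.
This is the base case.

Now let $h$ end just before a gate, and assume (a)--(c) for the boundaries just after it.
Only local bidders value the side items of the gate, and their hunger is not part of the next configuration.
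So once the duels of the gate are sold, the next configuration is fixed, and by (a) so are all surpluses at the next boundary.
Going backward through the side items, we see that each non-local bidder has a zero row in $w$, and hence pays nothing by (E3).
This proves (A1).
Together with Lemma~\ref{lem:duel}, it also proves the following.
\begin{itemize}
\item[($\dagger$)] Suppose that, at $h$ or at an extension of $h$ within the gate, a non-local bidder values no unsold item of the gate.
Then her surplus equals her surplus at the next boundary on the equilibrium path from there.
\end{itemize}

Apply ($\dagger$) and (b) to an output who has just lost her duel, to any bidder.
Her surplus equals her rent, unless she is some $f_i$, in which case it is $2-2[x_i]=r(f_i)\pm1$.
By~\eqref{eq:hungry}, assumption (A2) holds, with numbers determined by the configuration of $h$.
So Lemma~\ref{lem:gate} applies.

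By that lemma, the configuration of $h$ determines the next configuration on the path.
It also determines the surpluses of the local bidders and of each output who wins her duel.
All other surpluses are determined through ($\dagger$) and the induction hypothesis, which proves (a).
Statement (b) holds for the inputs by Lemma~\ref{lem:gate}, and for the other open wires by ($\dagger$).
Statement (c) follows from ($\dagger$) and~\eqref{eq:gate}.
\end{proof}

This finishes the proof of Theorem~\ref{thm:hard}.

\section{Hardness for Two Bidders}\label{sec:two}
We now prove Theorem~\ref{thm:two}.
Membership in PSPACE is given by Corollary~\ref{cor:pspace}, so it suffices to show the following.

\begin{theorem}\label{thm:twohard}
From a formula~\eqref{eq:qbf} with $c$ clauses, one can construct in polynomial time an additive valuation $v_1$ and an assignment valuation $v_2$, with weights $O(c)$, such that in every equilibrium bidder~$2$ wins the first item if and only if the formula is true.
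\end{theorem}

Section~\ref{sec:rec} replaces the auction by a piecewise linear recursion.
Section~\ref{sec:blocks} makes this recursion evaluate quantifiers, provided that it starts from a suitable polynomial.
Section~\ref{sec:poly} produces that polynomial from a matching problem.

\subsection{A Recursion for Marked Items}\label{sec:rec}
We write a history as a binary string $x$, where $x_j=1$ means that bidder~2 won item $j$.
Let $S_x=\{j:x_j=1\}$.
Each item is either \emph{unmarked} or \emph{marked} with one of the bidders $1$ and $2$.
Fix a bipartite graph between items and slots, and let $\nu(S)$ be the maximum size of a matching that uses only items of $S$.

Define two linear maps on $\mathbb Z^2$ by
\[
L_1(r_1,r_2)=(-r_2,\,0),\qquad L_2(r_1,r_2)=(r_1,\,r_1+r_2).
\]
We assign a vector $G(x)\in\mathbb Z^2$ to every history.
If $x$ is complete, then $G(x)=(0,\ \nu(S_x)-|S_x|)$.
Otherwise
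\begin{equation}\label{eq:rec}
G(x)=G(x0)+L_kR,\qquad\text{where } R=(R_1,R_2)=G(x1)-G(x0).
\end{equation}
Here $k$ is the mark of the next item if it has one.
If the item is unmarked, then $k=1$ when $R_1+R_2<0$ and $k=2$ when $R_1+R_2>0$.
When $R_1+R_2=0$ we have $L_1R=L_2R$, so either choice may be used.

\begin{lemma}\label{lem:realize}
Let $\Lambda\ge1$ be an integer that bounds the absolute values of the entries of all vectors $G(x)$.
Put $\alpha_{ij}=8\Lambda$ if item $j$ is marked $i$, and $\alpha_{ij}=3\Lambda$ otherwise.
Let
\[
v_1(S)=\sum_{j\in S}\alpha_{1j},\qquad v_2(S)=\nu(S)-|S|+\sum_{j\in S}\alpha_{2j}.
\]
Then $v_2$ is an assignment valuation with weights at most $8\Lambda$.
In every equilibrium and after every history, an unmarked item goes to bidder~$1$ if $R_1+R_2<0$, and to bidder~$2$ if $R_1+R_2>0$.
\end{lemma}
\begin{proof}
Give each edge at item $j$ the weight $\alpha_{2j}$, and join $j$ to a new slot of its own by an edge of weight $\alpha_{2j}-1$.
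An optimal matching of $S$ covers all of $S$ and uses $\nu(S)$ old edges, so its weight is $v_2(S)$.

Let $\Pi_i(x)=v_i(S_i(x))+u_i(x)$, and let $n_i(x)$ be the number of unsold items marked $i$.
We show by backward induction that
\begin{equation}\label{eq:Pi}
\Pi_i(x)=G_i(x)+\sum_{j\in S_i(x)}\alpha_{ij}+5\Lambda\,n_i(x)\qquad(i=1,2).
\end{equation}
For complete histories this is the definition of $v_1$ and $v_2$.
Otherwise let $j$ be the next item.
By induction,
\[
w_{12}=\Pi_1(x0)-\Pi_1(x1)=\alpha_{1j}-R_1,\qquad
w_{21}=\Pi_2(x1)-\Pi_2(x0)=\alpha_{2j}+R_2.
\]
Both numbers are positive, since $|R_1|,|R_2|\le2\Lambda$.
By Corollary~\ref{cor:flat}, the bidder with the larger one wins and pays the smaller.
As $|R_1+R_2|<5\Lambda$, a marked item goes to the bidder it is marked with.
For an unmarked item we have $w_{21}-w_{12}=R_1+R_2$.
So the winner is always a valid choice of $k$ in~\eqref{eq:rec}.

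If bidder~1 wins, then $\Pi(x)=\Pi(x0)-(\alpha_{2j}+R_2,\,0)$ and $G(x)=G(x0)-(R_2,0)$.
If bidder~2 wins, then $\Pi(x)=\Pi(x1)-(0,\,\alpha_{1j}-R_1)$ and $G(x)=G(x1)+(0,R_1)$.
The winner's coefficient $\alpha$ for item $j$ exceeds the loser's by $5\Lambda$ if $j$ is marked, and equals it otherwise.
This gives~\eqref{eq:Pi} in both cases.
\end{proof}

At a marked item, the recursion~\eqref{eq:rec} is linear.
For a set $C$ of items, write $x_C=\prod_{j\in C}x_j$.
Suppose that, just after an item $j$ marked $k$, the function $G$ is a sum of monomials $x_C$ with vector coefficients.
To obtain $G$ just before $j$, we keep the terms without $x_j$.
From every other term we delete $x_j$, and we apply $L_k$ to its coefficient.
We will use the cycle
\begin{equation}\label{eq:cycle}
(1,0)\xrightarrow{\ L_2\ }(1,1)\xrightarrow{\ L_1\ }(-1,0)\xrightarrow{\ L_2\ }(-1,-1)\xrightarrow{\ L_1\ }(1,0).
\end{equation}

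\subsection{Simulating the Quantifiers}\label{sec:blocks}
Let $\psi_n(\xi_1,\dots,\xi_n)$ be $1$ minus twice the number of clauses violated by $\xi$.
For $i=n,\dots,1$, obtain $\psi_{i-1}$ from $\psi_i$ by maximizing over $\xi_i$ if $Q_i=\exists$, and by minimizing if $Q_i=\forall$.
Then $\psi_0=1$ if~\eqref{eq:qbf} is true, and $\psi_0\le-1$ otherwise.

The first item is unmarked, and its bit is $x_1$.
It is followed by one \emph{block} for each of $\xi_1,\dots,\xi_n$.
The bits of block $i$ define a value $\ell_i\in\{0,1\}$ as follows.
\begin{itemize}
\item If $Q_i=\exists$, the block has three items marked $1,2,1$ in this order, with bits $g_1,g_2,g_3$, and then an unmarked item with bit $y$.
We put $\ell_i=g_1g_2g_3y$.
\item If $Q_i=\forall$, the block has an item marked $1$, with bit $g$, and then an unmarked item with bit $y$.
We put $\ell_i=1-g+gy$.
\end{itemize}
We call all these the \emph{main items}, and we put $\Phi=x_1\,\psi_n(\ell_1,\dots,\ell_n)$.

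Each of $\ell_i$ and $1-\ell_i$ is a sum of at most three signed monomials.
The indicator that a given clause is violated is therefore a sum of at most $27$.
Using $x_j^2=x_j$ and allowing repeated terms, we can write
\begin{equation}\label{eq:Phi}
\Phi=\sum_{e=1}^{d}\varepsilon_e\,x_{C_e},\qquad \varepsilon_e\in\{1,-1\},\quad d\le54c+1,
\end{equation}
where each $C_e$ is a set of main items.
We prove the next claim in Section~\ref{sec:poly}.

\begin{claim}\label{cl:poly}
In polynomial time, one can append marked items and choose the bipartite graph so that $G=(\Phi,0)$ just after the main items.
The entries of $G$ at these and all longer histories have absolute value at most $d$.
\end{claim}

With this choice, each block eliminates one quantifier.

\begin{claim}\label{cl:blocks}
For $i=0,\dots,n$, we have $G=(x_1\psi_i(\ell_1,\dots,\ell_i),\,0)$ after the first item and the first $i$ blocks.
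Within the blocks, the entries of $G$ have absolute value at most $4c$.
\end{claim}
\begin{proof}
The case $i=n$ is Claim~\ref{cl:poly}.
Assume the formula for some $i\ge1$, and fix a history that ends just before block $i$.
After the block, $G$ equals $(A,0)$ if $\ell_i=0$ and $(B,0)$ if $\ell_i=1$, where
\[
A=x_1\psi_i(\ell_1,\dots,\ell_{i-1},0),\qquad B=x_1\psi_i(\ell_1,\dots,\ell_{i-1},1).
\]
Put $\delta=\max\{B-A,0\}$.
At an unmarked item with $G(x0)=(A,0)$ and $G(x1)=(B,0)$, the recursion gives $G(x)=(A,0)+\delta(1,1)$.
If instead $G(x0)=G(x1)$, then $G(x)$ is their common value.

Let $Q_i=\exists$.
Just before the unmarked item of the block, we have
\[
G=(A,0)+g_1g_2g_3\,\delta\,(1,1).
\]
Going back through the three marked items applies $L_1$, $L_2$, and $L_1$ to the coefficient $(1,1)$.
By~\eqref{eq:cycle} this yields $(1,0)$.
So before the block, $G=(A+\delta,0)=(\max\{A,B\},0)$.

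Let $Q_i=\forall$.
Just before the unmarked item, $G=(B,0)$ if $g=0$, and $G=(A+\delta,\delta)$ if $g=1$.
The first item of the block is marked $1$ and has $R_2=\delta$.
So before the block, $G=(B-\delta,0)=(\min\{A,B\},0)$.

Since $x_1\ge0$, this is the formula for $i-1$ in both cases.
The bound follows from $|A|,|B|,\delta\le2c$.
\end{proof}

At the first item we now have $G(0)=(0,0)$ and $G(1)=(\psi_0,0)$, so $R_1+R_2=\psi_0$.
At the empty history, $G$ is $(1,1)$ or $(0,0)$.
Hence Lemma~\ref{lem:realize} applies with $\Lambda=54c+1$, and bidder~2 wins the first item exactly when~\eqref{eq:qbf} is true.
It only remains to prove Claim~\ref{cl:poly}.

\subsection{Producing a Polynomial}\label{sec:poly}
The function $\nu$ need not resemble $\Phi$.
Instead, we let bidder~1 buy one last item for each term of~\eqref{eq:Phi}.
The price of that item reveals a marginal value of bidder~2, and a marginal value can be a monomial.
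As bidder~2 wins none of these items, they do not compete for her slots.

\begin{proof}[Proof of Claim~\ref{cl:poly}]
For each $e$ with $\varepsilon_e=-1$, append two \emph{helper} items, the first marked $1$ and the second marked $2$.
Let $C'_e$ consist of $C_e$ and these two items.
If $\varepsilon_e=1$, let $C'_e=C_e$.
After all helpers, append \emph{probe} items $P_1,\dots,P_d$, all marked $1$.

There is one slot for each main or helper item, and such an item is adjacent only to its own slot.
The probe $P_e$ is adjacent to the slots of the items in $C'_e$.

Let $x$ be a history at which only probes are unsold.
We claim that
\begin{equation}\label{eq:probe}
G(x)=\Bigl(\ \sum_{P_e\text{ unsold}}\bigl(1+\nu(S_x)-\nu(S_x\cup\{P_e\})\bigr),\ \ \nu(S_x)-|S_x|\ \Bigr).
\end{equation}
This holds for complete histories.
If $P_e$ is the next item, induction gives $R_2=\nu(S_x\cup\{P_e\})-1-\nu(S_x)$.
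Since $G(x)=G(x0)+(-R_2,0)$ and $S_{x0}=S_x$, we obtain~\eqref{eq:probe}.
Each summand in~\eqref{eq:probe} is $0$ or $1$.
Also $0\le|S_x|-\nu(S_x)\le d$, because all items other than probes can be matched at once.
So both entries have absolute value at most $d$.

Just before the first probe, every item of $S_x$ can be matched, and only to its own slot.
Adding $P_e$ fails to enlarge the matching exactly when $C'_e\subseteq S_x$.
At that point, \eqref{eq:probe} therefore reads
\[
G(x)=\sum_{e=1}^d x_{C'_e}\,(1,0).
\]
Now go back through the helpers.
Each of them occurs in only one term.
The two helpers of term $e$ replace $x_{C'_e}$ by $x_{C_e}$, and apply first $L_2$ and then $L_1$ to its coefficient.
By~\eqref{eq:cycle}, the coefficient becomes $(1,1)$ and then $(-1,0)$.
Thus the entries of $G$ stay within $[-d,d]$, and just after the main items we have $G=\sum_e x_{C_e}(\varepsilon_e,0)=(\Phi,0)$.
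\end{proof}

This proves Theorem~\ref{thm:twohard}, and with it Theorem~\ref{thm:two}.

Both reductions use heterogeneous items.
For identical items, with valuations given as tables, backward induction over the numbers of items won takes polynomial time when the number of bidders is fixed.
We leave open the complexity of \WIN{} for identical items and an unbounded number of bidders.

\end{document}
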